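\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
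\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\by}{\mathbf{y}}
\numberwithin{equation}{section}

\begin{document}
\title{Glueing Grothendieck categories via null systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parra and Vit\'oria on glueing well-poweredness, the axiom AB5 and the Grothendieck property along a recollement of abelian categories. Exactness of direct limits is tested on systems whose limit is zero, and the existence of a generator is tested on the image of a single functor. For recollements of hearts, Brown representability takes the place of cosilting theory and definable subcategories. Several hypotheses are weakened along the way.
\end{abstract}
\maketitle

\section{Introduction}

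A recollement describes an abelian category $\Acal$ in terms of a subcategory $\Ycal$, the quotient $\Xcal$, and six functors
\begin{equation}\label{rec}
\Rcal\colon\qquad \xymatrix@C=0.5cm{
\Ycal \ar[rrr]^{i_*} &&& \Acal \ar[rrr]^{j^*} \ar@/_1.5pc/[lll]_{i^*} \ar@/^1.5pc/[lll]_{i^!} &&& \Xcal. \ar@/_1.5pc/[lll]_{j_!} \ar@/^1.5pc/[lll]_{j_*}}
\end{equation}
Such diagrams arose from the glueing of t-structures in \cite{BBD} and were studied for their own sake in \cite{FP,PsV}. Good properties tend to pass from $\Acal$ to $\Xcal$ and $\Ycal$, and the difficulty lies in going back. For Grothendieck categories this problem was addressed by Parra and Vit\'oria \cite{PV}. Related later work concerns the glueing of local coherence \cite{DP} and general conditions for a heart to be Grothendieck or to have a generator \cite{Bo,SS,Sa}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{PV}, in the following slightly stronger form.

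\medskip
\noindent\textbf{Theorem.} {\it Let $\Rcal$ be a recollement as in \eqref{rec}, where $\Acal$ has coproducts.
\begin{enumerate}
\item {\normalfont (Proposition \ref{wp})} Well-poweredness holds in $\Acal$ exactly when it holds in both $\Xcal$ and $\Ycal$.
\item {\normalfont (Theorem \ref{ab5})} AB5 holds in $\Acal$ exactly when it holds in both $\Xcal$ and $\Ycal$ and $\Rcal$ is directed.
\item If $\Acal$ is Grothendieck, so are $\Xcal$ and $\Ycal$ {\normalfont (Lemma \ref{down})}. The converse holds in each of these cases:
\begin{enumerate}
\item {\normalfont (Corollary \ref{abc})} $i^!$ preserves direct limits;
\item {\normalfont (Corollary \ref{abc})} $i^!$ is exact and $\Rcal$ is directed;
\item {\normalfont (Corollary \ref{abc})} $i^*$ is exact and $\Img(j_*)\subseteq\Gen(S)$ for some object $S$ of $\Acal$;
\item {\normalfont (Corollary \ref{d})} $\Rcal$ is directed, and it is a recollement of hearts of smashing t-structures in well generated triangulated categories;
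\item {\normalfont (Theorem \ref{e})} $\Rcal$ is a recollement of hearts, obtained by glueing nondegenerate smashing t-structures along a recollement of compactly generated triangulated categories whose embedding $\bi_*$ preserves compact objects.
\end{enumerate}
\end{enumerate}}
\medskip

The hypotheses of \cite{PV} imply these. There, (b) also requires products, (c) requires $S=j_*G$ for a generator $G$ of $\Xcal$, and (e) requires that the t-structures extend to cosuspended TTF triples and that the whole recollement restrict to compact objects. Case (d) is \cite[Corollary 5.3]{PV}. The summary of that corollary in the introduction of \cite{PV} leaves out the word ``smashing'', but the corollary assumes it and its proof uses it. We keep this hypothesis and make no claim without it.

Call a direct system \emph{null} if its direct limit is zero. When $\Xcal$ and $\Ycal$ are Grothendieck, the proof rests on two criteria:
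\begin{itemize}
\item $\Acal$ is AB5 if and only if $i^!$ preserves null systems;
\item if $\Acal$ is AB5, it has a generator if and only if $\Img(j_*)\subseteq\Gen(S)$ for some $S$.
\end{itemize}
The first replaces the diagram chases of \cite[Example 3.8 and Theorem 3.9]{PV}. It also avoids a step in the latter which fails in the generality claimed there (Remark \ref{ab4}). The second replaces the separate constructions of generators in \cite[Section 4]{PV}. Cases (a)--(c) then take a few lines each. Cases (d) and (e) were deduced in \cite{PV} from Krause's factorisation theorem for cohomological functors \cite{K10} and from the characterisation of Grothendieck hearts by definability \cite{AMV}. We use neither, and we use no result of \cite{PV}. Our only substantial input from triangulated categories is Brown representability, together with the cellular towers that prove it.

\medskip
\noindent\textbf{Structure of the paper.} Section 2 lists the standard facts that we need. Section 3 proves (1) and (2). Section 4 contains the criterion for a generator, cases (a)--(c), and an example answering \cite[Question 4.10]{PV} negatively. Section 5 treats (d) and (e). The proof of the Theorem does not depend on Remark \ref{ab4} or Example \ref{bidual}.

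\section{Preliminaries}

As in \cite{PV}, the Yoneda groups $\Ext^1$ of our abelian categories are assumed to be sets. This is needed only in Theorem \ref{gen}.

\subsection{Direct limits}
Let $\Acal$ be an abelian category with coproducts. It is \textbf{AB5} if direct limits over directed sets are exact, and \textbf{Grothendieck} if it also has a generator. By \cite[Proposition V.1.1]{St}, AB5 is equivalent to the identity
\begin{equation}\label{lattice}
B\cap\sum_\lambda M_\lambda=\sum_\lambda (B\cap M_\lambda)
\end{equation}
for all subobjects $B$ and directed families of subobjects $(M_\lambda)$ of any object. It is also equivalent to asking that inverse images commute with directed sums of subobjects. A Grothendieck category has injective envelopes and is \textbf{well-powered}, that is, the subobjects of each object form a set \cite{St}. We write $\Gen(S)$ for the class of quotients of coproducts of copies of $S$.

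A direct system is \textbf{null} if its direct limit is zero. Since direct limits are always right exact, quotients and extensions of null systems are null. Functors preserving colimits preserve null systems.

\subsection{Recollements of abelian categories}
The diagram \eqref{rec} is a \textbf{recollement} if $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*,j_!,j_*$ are fully faithful, and $\Tcal:=\Img(i_*)$ equals $\Ker(j^*)$. From now on $\Rcal$ is such a recollement and $\Acal$ has coproducts. Then $\Xcal$ and $\Ycal$ have coproducts, being equivalent to reflective subcategories of $\Acal$. The following facts are formal consequences of the adjunctions (see \cite{FP,PsV}).
\begin{itemize}
\item The functors $i^*,i_*,j_!,j^*$ preserve colimits, and $i_*,j^*$ are exact. The subcategory $\Tcal\simeq\Ycal$ is closed under subobjects, quotients and colimits. Moreover $i^!j_*=0$.
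\item The object $tM:=i_*i^!M$ is the largest subobject of $M$ lying in $\Tcal$.
\item If $cM$ denotes the image of the counit $j_!j^*M\to M$, then $M/cM\cong i_*i^*M$ lies in $\Tcal$.
\end{itemize}
Following \cite{PV}, we call $\Rcal$ \textbf{directed} if, for each direct system $(M_\lambda)$ in $\Acal$, the maps $\varinjlim tM_\lambda\to\varinjlim M_\lambda$ and $\varinjlim cM_\lambda\to\varinjlim M_\lambda$ are monomorphisms.

\subsection{Recollements of hearts}\label{hearts}
Let $\Dcal$ be a triangulated category with coproducts and a t-structure $(\Dcal^{\leq0},\Dcal^{\geq0})$, with truncations $\tau$ and cohomology functors $H^n$. Its heart has coproducts \cite[Proposition 3.2]{PaSa}. The t-structure is \textbf{smashing} if $\Dcal^{\geq0}$ is closed under coproducts. In that case coproducts of truncation triangles are truncation triangles, so $H^0$ preserves coproducts. The t-structure in a cosuspended TTF triple $(\Ucal,\Vcal,\Wcal)$ is smashing, because its coaisle is $\Vcal={}^\perp\Wcal$. A t-structure is \textbf{nondegenerate} if $\bigcap_n\Dcal^{\leq n}=0=\bigcap_n\Dcal^{\geq n}$. The first equality, applied to $\tau^{<0}Z$, gives
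\begin{equation}\label{nondeg}
Z\in\Dcal^{\geq0}\iff H^n(Z)=0\text{ for all }n<0.
\end{equation}

Consider a recollement of triangulated categories $\Dcal_\Ycal\to\Dcal\to\Dcal_\Xcal$, whose functors we print in bold. By \cite[Section 1.4]{BBD}, t-structures on the outer terms, with hearts $\Ycal$ and $\Xcal$, glue to a t-structure on $\Dcal$ with
\begin{equation}\label{glued}
\Dcal^{\geq0}=\{Z: \bj^*Z\in\Dcal_\Xcal^{\geq0}\text{ and }\bi^!Z\in\Dcal_\Ycal^{\geq0}\}.
\end{equation}
Its heart $\Acal$ sits in a recollement \eqref{rec}, a \textbf{recollement of hearts}, in which $i^!$ is the restriction of $H^0\bi^!$.

\subsection{Well generated categories}\label{wg}
Let $\Dcal$ be a well generated triangulated category. For a suitable regular cardinal $\alpha$, the $\alpha$-compact objects form an essentially small triangulated subcategory $\Scal$. If $\Dcal$ is compactly generated, we take for $\Scal$ the subcategory $\Dcal^c$ of compact objects. We need the following properties. For (W1) see \cite{K01}; (W2) and (W3) are Brown representability and its construction, see \cite[Section 8.2 and Theorem 8.3.3]{N} or \cite[Theorem A and its proof]{K02}.
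\begin{enumerate}
\item[(W1)] A map from an object of $\Scal$ to a coproduct of objects of $\Scal$ factors through a subcoproduct lying in $\Scal$.
\item[(W2)] For each object $Z$ there is a sequence $0=Z_0\to Z_1\to\cdots$, whose cones are coproducts of objects of $\Scal$, and a triangle $\coprod Z_n\xrightarrow{1-\mathrm{shift}}\coprod Z_n\to Z\to\coprod Z_n[1]$.
\item[(W3)] Every cohomological functor $\Dcal^{\mathrm{op}}\to\mathsf{Ab}$ taking coproducts to products is representable.
\end{enumerate}

\section{Glueing well-poweredness and AB5}

Both proofs in this section split a subobject $B\subseteq M$ into two pieces. The piece $cB$ is controlled by $\Xcal$, and the piece $B/cB\subseteq t(M/cB)$ is controlled by $\Ycal$.

\subsection{Subobjects}

\begin{proposition}\label{wp}
The category $\Acal$ is well-powered exactly when both $\Xcal$ and $\Ycal$ are.
\end{proposition}
\begin{proof}
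The functors $i_*$ and $j_*$ are fully faithful and preserve monomorphisms, so they are injective on subobjects. This gives one implication. For the other, fix $M$ and let $B\subseteq M$ vary. By naturality of the counit, $cB$ is the image of $j_!j^*B\to j_!j^*M\to M$. It therefore depends only on the subobject $j^*B\subseteq j^*M$, and so ranges over a set. Once $cB$ is fixed, $B$ is determined by the subobject $B/cB$ of $t(M/cB)$. This also ranges over a set, since $\Ycal$ is well-powered.
\end{proof}

\subsection{Exactness of direct limits}
We first rephrase \eqref{lattice}.

\begin{lemma}\label{null}
An abelian category with coproducts is AB5 if and only if every subsystem of a null system is null.
\end{lemma}
\begin{proof}
Necessity is clear. To verify \eqref{lattice}, put $M=\sum M_\lambda$ and replace $B$ by $B\cap M$. The system $(M/M_\lambda)$ is null, hence so is its subsystem $(B/(B\cap M_\lambda))$. This says that $B=\sum(B\cap M_\lambda)$.
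\end{proof}

\begin{theorem}\label{ab5}
The following are equivalent.
\begin{enumerate}
\item $\Acal$ is AB5.
\item $\Xcal$ and $\Ycal$ are AB5 and $\Rcal$ is directed.
\item $\Xcal$ and $\Ycal$ are AB5 and $i^!$ preserves null systems.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Clearly $\Rcal$ is directed and $\Tcal\simeq\Ycal$ is AB5. In $\Xcal$ we have $\varinjlim\cong j^*\circ\varinjlim\circ j_*$, which is a composite of left exact functors.

(2)$\Rightarrow$(3). If $(N_\lambda)$ is null, then $i_*\varinjlim i^!N_\lambda=\varinjlim tN_\lambda$ embeds in $\varinjlim N_\lambda=0$.

(3)$\Rightarrow$(1). Let $M\subseteq N$ be direct systems with $N$ null; we apply all functors termwise. As $\Xcal$ is AB5, $j^*M\subseteq j^*N$ is null. Hence $j_!j^*M$ is null, and so is its quotient $cM$. Next, $N/cM$ is null, so $t(N/cM)$ is null by (3). As $\Tcal$ is AB5, its subsystem $M/cM$ is null. Thus $M$ is an extension of null systems, and Lemma \ref{null} applies.
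\end{proof}

\begin{remark}\label{ab4}
Besides the equivalence (1)$\Leftrightarrow$(2), \cite[Theorem 3.9]{PV} asserts its analogue for colimits of any fixed shape. That assertion is not part of the main theorem, and it fails for coproducts. Fix a prime $p$ and let $\Phi X=(X/pX)^{\mathbb N}$, a right exact endofunctor of $\mathsf{Ab}$. Let $\Acal$ be the abelian category of triples $(X,Y,a\colon\Phi X\to Y)$. It is a recollement of two copies of $\mathsf{Ab}$, in which $j^*,i^!,i^*$ send a triple to $X,Y,\Coker a$. A coproduct of triples $M_n$ has first component $\bigoplus X_n$, and its second component is the pushout of $\bigoplus\Phi X_n\to\bigoplus Y_n$ along the injection $\theta\colon\bigoplus\Phi X_n\to\Phi(\bigoplus X_n)$. Since pushouts of injections are injections, $\coprod tM_n$ and $\coprod cM_n$ both embed in $\coprod M_n$. Yet coproducts in $\Acal$ are not exact. Multiplication by $p$ is monic on $(\mathbb Z,0,0)$, but it kills the nonzero second component $\Coker\theta$ of a countably infinite coproduct of copies of this object. The step that fails in \cite{PV} is the commutation of the colimit with $\Ker(j_!j^*(g_\lambda))$ in Claim 2 of the proof.
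\end{remark}

\section{Generators}

\begin{lemma}\label{down}
If $\Acal$ is Grothendieck with generator $G$, then $\Xcal$ and $\Ycal$ are Grothendieck with generators $j^*G$ and $i^*G$.
\end{lemma}
\begin{proof}
They are AB5 by Theorem \ref{ab5}, and $j^*$ and $i^*$ are essentially surjective and preserve colimits.
\end{proof}

\subsection{A criterion}
The counting of extensions that ends the next proof comes from \cite[Theorem 4.4]{PV}, where it is traced to \cite[Proposition 4.7]{PaSa}.

\begin{theorem}\label{gen}
Suppose that $\Acal$ is AB5 and that $\Xcal$ and $\Ycal$ are Grothendieck. Then $\Acal$ has a generator if and only if $\Img(j_*)\subseteq\Gen(S)$ for some object $S$ of $\Acal$.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. Let $T$ be a generator of $\Tcal$ and put $C=j_!j^*S$. Given $M$ in $\Acal$, consider the unit $\mu\colon M\to j_*j^*M$. Its target is a directed sum of subobjects $U$, each a quotient of some finite power $S^n$. By AB5, $M$ is the sum of the subobjects $M'=\mu^{-1}(U)$.

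Since $j^*$ is exact and $j^*\mu$ is invertible, $j^*M'\cong j^*U$. So $cM'$ is a quotient of $j_!j^*U$, and hence of $C^n$. Also, $M'/cM'$ lies in $\Tcal$, so it is a sum of quotients of $T$. Taking their inverse images in $M'$, we see that $M$ is a sum of subobjects $E$ admitting an exact sequence
\[0\to C'\to E\to T'\to0,\]
where $C'$ is a quotient of some $C^n$ and $T'$ is a quotient of $T$. By Proposition \ref{wp}, $C'$ and $T'$ range over a set, and each $\Ext^1(T',C')$ is a set. The middle terms of such sequences thus form a set up to isomorphism, and their coproduct is a generator.
\end{proof}

\subsection{Conditions on the functors}

\begin{corollary}\label{abc}
Let $\Xcal$ and $\Ycal$ be Grothendieck. Then $\Acal$ is Grothendieck in each of the following cases:
\begin{enumerate}
\item[(a)] $i^!$ preserves direct limits;
\item[(b)] $i^!$ is exact and $\Rcal$ is directed;
\item[(c)] $i^*$ is exact and $\Img(j_*)\subseteq\Gen(S)$ for some $S$.
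\end{enumerate}
\end{corollary}
\begin{proof}
We check the criteria of Theorems \ref{ab5} and \ref{gen}. Let $G$ be a generator of $\Xcal$ and $X$ any object of $\Xcal$.

(a) The functor $i^!$ preserves null systems, so $\Acal$ is AB5. Write $X$ as a directed sum of subobjects $X_\lambda$, each a quotient of a finite power of $G$, and let $N=\varinjlim (j_*X/j_*X_\lambda)$. Then $j^*N=\varinjlim X/X_\lambda=0$. Each $j_*X/j_*X_\lambda$ embeds in $j_*(X/X_\lambda)$, so it is killed by $i^!$, and hence $i^!N=0$. Therefore $N=tN=0$, that is, $j_*X=\sum j_*X_\lambda$. Take for $S$ the coproduct of the objects $j_*(G^n/K)$, over all $n\in\mathbb N$ and $K\subseteq G^n$.

(b) Since $\Rcal$ is directed, $\Acal$ is AB5. Applying $i^!$ to the epimorphism $j_*X\to i_*i^*j_*X$ gives an epimorphism $0\to i^*j_*X$. So $j_*X=c(j_*X)$ is a quotient of $j_!X$, and we can take $S=j_!G$.

(c) If $N$ is a null system, then $i^!N\cong i^*tN$ is a subsystem of the null system $i^*N$ in $\Ycal$, so it is null. Thus $\Acal$ is AB5, and $S$ is given.
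\end{proof}

The condition on $S$ cannot be dropped. This is seen by glueing along the double dual, a familiar example of a functor that is not accessible.

\begin{example}\label{bidual}
Let $\Acal$ consist of the triples $(X,Y,a\colon Y\to X^{**})$ with $X,Y$ vector spaces over a field $k$. Kernels and colimits are computed componentwise, so $\Acal$ is AB5. It is a recollement of two copies of the category of vector spaces, in which $j^*,i^*,i^!$ send a triple to $X,Y,\Ker a$, and $j_*X=(X,X^{**},1)$. In particular $i^*$ is exact.

Suppose that $(X_0,Y_0,a)$ is a generator. Choose an infinite cardinal $\kappa\geq\dim X_0$, and let $X=k^{(I)}$ with $|I|>\kappa$. As $j_*X$ is generated by $(X_0,Y_0,a)$, the space $X^{**}$ is the sum of the images of the maps $g^{**}$, for $g\colon X_0\to X$. So each functional on $X^*=k^I$ factors through a projection $k^I\to k^J$ with $|J|\leq\kappa$. This is false for a functional that kills all families with support of size at most $\kappa$ but not the constant family $1$. Hence $\Acal$ has no generator, and \cite[Question 4.10]{PV} has a negative answer.
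\end{example}

\section{Glueing hearts}

\subsection{The well generated case}
The following lemma serves for both (d) and (e). Its statement is a consequence of Krause's factorisation theorems \cite[Corollary 2.4]{K00} and \cite[Proposition 6.10.1]{K10}; see also \cite{Bo} for the application to hearts of compactly generated t-structures. We prove it directly.

\begin{lemma}\label{cover}
Let $\Dcal$ and $\Scal$ be as in Subsection \ref{wg}, and let $H\colon\Dcal\to\Bcal$ be a coproduct-preserving cohomological functor to an AB5 category. For every $Z$, the object $H(Z)$ is the sum of the images of the maps $H(u)$, where $u\colon S\to Z$ and $S\in\Scal$.
\end{lemma}
\begin{proof}
Call $Z$ \emph{good} if the conclusion holds for it. If $H(Z)$ is the sum of the images of maps $H(u)$ for a family of maps $u$ from good objects to $Z$, then $Z$ is good. Write $\Ucal*\Vcal$ for the class of objects $Z$ in triangles $U\to Z\to V\to U[1]$ with $U\in\Ucal$ and $V\in\Vcal$. This operation is associative. Let $\Pcal=\Pcal_1$ be the class of coproducts of objects of $\Scal$, which are all good, and put $\Pcal_{n+1}=\Pcal_n*\Pcal$. By (W1), the cone of a map from an object of $\Scal$ to an object of $\Pcal$ lies in $\Pcal$. Thus $\Pcal*\Scal=\Pcal$, and so $\Pcal_n*\Scal=\Pcal_n$.

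Suppose that all objects of $\Pcal_n$ are good, and take a triangle $W\to Z\xrightarrow{p}\coprod_{i\in I}S_i\to W[1]$ with $W\in\Pcal_n$ and $S_i\in\Scal$. For finite $J\subseteq I$, complete $p$ followed by the projection to a triangle
\[Z_J\to Z\to\coprod_{i\notin J}S_i\to Z_J[1].\]
By the octahedral axiom $Z_J\in\Pcal_n*\Scal=\Pcal_n$, so $Z_J$ is good. The image of $H(Z_J)$ in $H(Z)$ is $H(p)^{-1}(\coprod_{i\in J}H(S_i))$, and by AB5 these subobjects have sum $H(Z)$. So $Z$ is good. By induction, the objects of every $\Pcal_n$ are good.

Finally, write an arbitrary $Z$ as in (W2), so that $Z_n\in\Pcal_n$ for $n\geq1$. The map $1-\mathrm{shift}$ on $\coprod H(Z_n[1])$ is a direct limit of split monomorphisms between finite sums, hence monic. Therefore $\coprod H(Z_n)\to H(Z)$ is epic, and $Z$ is good.
\end{proof}

\begin{corollary}\label{d}
Let $\Rcal$ be a directed recollement in which $\Acal$ is the heart of a smashing t-structure in a well generated triangulated category. If $\Xcal$ and $\Ycal$ are Grothendieck, so is $\Acal$.
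\end{corollary}
\begin{proof}
By Theorem \ref{ab5}, $\Acal$ is AB5. By Lemma \ref{cover} for $H=H^0$, the objects $H^0(S)$ with $S\in\Scal$ generate $\Acal$.
\end{proof}

\subsection{The compactly generated case}
Here we must show that $i^!$ preserves null systems. We use the Grothendieck category $\mathsf{Mod}\text{-}\Dcal^c$ of additive functors $(\Dcal^c)^{\mathrm{op}}\to\mathsf{Ab}$, and the coproduct-preserving cohomological functor $\by Z=\Hom_\Dcal(-,Z)|_{\Dcal^c}$. Two ideas are borrowed from Krause \cite{K00}: representing injective functors by objects of $\Dcal$, and studying a subcategory through an ideal of maps between compact objects. The latter is developed for t-structures in \cite{SS}.

\begin{proposition}\label{compact}
Let $\Dcal$ be compactly generated, with a t-structure whose heart is $\Acal$. Let $\Psi\colon\Dcal\to\Bcal$ be a coproduct-preserving cohomological functor to an AB5 category, and write $\Psi^n(Z)=\Psi(Z[n])$. Suppose that
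\[\Dcal^{\geq0}=\{Z:\Psi^n(Z)=0\text{ for all }n<0\}.\]
Then $\Psi$ takes null systems in $\Acal$ to null systems in $\Bcal$.
\end{proposition}
\begin{proof}
Let $(N_\lambda)$ be null in $\Acal$. Put $F=\varinjlim\by N_\lambda$, a cohomological functor on $\Dcal^c$, and let $F\subseteq Q$ be an injective envelope in $\mathsf{Mod}\text{-}\Dcal^c$. By (W3) there is an object $E$ with $\Hom(\by-,Q)\cong\Hom_\Dcal(-,E)$, and $Q\cong\by E$ by Yoneda's lemma. Call a map between compact objects \emph{negligible} if it factors through an object of $\Dcal^{<0}$. Since each $N_\lambda$ lies in $\Dcal^{\geq0}$, the functor $F$ kills negligible maps.

\textbf{Step 1:} \emph{if $f\colon A\to B$ is negligible, then $uf=0$ for every $u\colon B\to E$.} Suppose that $uf\neq0$. As $F$ is essential in $\by E$, there is a map $g\colon A'\to A$ in $\Dcal^c$ with $0\neq ufg\in F(A')$. Form a triangle $A''\xrightarrow{h}A'\xrightarrow{fg}B\to A''[1]$. Then $ufg$ lies in $\Ker F(h)=\Img F(fg)$. This image is zero because $fg$ is negligible, a contradiction.

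\textbf{Step 2:} \emph{$E$ lies in $\Dcal^{\geq0}$.} Let $n<0$, and let $u\colon B\to E$ with $B$ compact. Since $\Psi^n(\tau^{\geq0}B)=0$, the map $\Psi^n(\tau^{<0}B)\to\Psi^n(B)$ is epic. By Lemma \ref{cover} for $\tau^{<0}B$, the object $\Psi^n(B)$ is therefore the sum of the images of the maps $\Psi^n(f)$ with $f\colon A\to B$ negligible. Step 1 gives $\Psi^n(u)=0$. By Lemma \ref{cover} for $E$, we get $\Psi^n(E)=0$.

\textbf{Step 3:} \emph{conclusion.} By Step 2, $\Hom_\Dcal(-,E)$ restricts to $\Hom_\Acal(-,H^0E)$ on $\Acal$. Hence
\[\Hom(F,Q)\cong\varprojlim\Hom_\Dcal(N_\lambda,E)\cong\Hom_\Acal(\varinjlim N_\lambda,H^0E)=0,\]
and so $F=0$. This means that every map from a compact object to $N_\lambda$ becomes zero in some $N_\mu$ with $\mu\geq\lambda$. By Lemma \ref{cover} for $N_\lambda$, each canonical map $\Psi(N_\lambda)\to\varinjlim_\mu\Psi(N_\mu)$ is zero. The direct limit therefore vanishes.
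\end{proof}

\begin{theorem}\label{e}
Let $\Dcal_\Ycal\to\Dcal\to\Dcal_\Xcal$ be a recollement of compactly generated triangulated categories in which $\bi_*$ preserves compact objects. Suppose that $\Dcal_\Xcal$ and $\Dcal_\Ycal$ carry nondegenerate smashing t-structures whose hearts $\Xcal$ and $\Ycal$ are Grothendieck. Then the glued heart $\Acal$ is Grothendieck.
\end{theorem}
\begin{proof}
For compact $C$ in $\Dcal_\Ycal$, the functor $\Hom(C,\bi^!-)\cong\Hom(\bi_*C,-)$ preserves coproducts. As compact objects detect isomorphisms, $\bi^!$ preserves coproducts, and so does the left adjoint $\bj^*$. Hence the glued t-structure \eqref{glued} is smashing, and the cohomological functor
\[\Psi=(H^0\bj^*,H^0\bi^!)\colon\Dcal\longrightarrow\Xcal\times\Ycal\]
preserves coproducts. By \eqref{nondeg} and \eqref{glued}, Proposition \ref{compact} applies to $\Psi$. Looking at the second component, we see that $i^!$ preserves null systems. So $\Rcal$ is directed by Theorem \ref{ab5}, and $\Acal$ is Grothendieck by Corollary \ref{d}.
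\end{proof}

\end{document}
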